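\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cCH}{\mathscr{C}\!H}
\newcommand{\isomto}{\stackrel{\simeq}{\longrightarrow}}
\newcommand{\otimesM}{\stackrel{M}{\otimes}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}:}
\DeclareMathOperator{\Char}{char}
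\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title{Additive Somekawa $K$-groups of algebraic groups and Kodaira--Spencer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Somekawa $K$-group attached to the additive group and an arbitrary finite family of commutative algebraic groups over a field of characteristic $0$. It is described by absolute K\"ahler differentials with coefficients in the Lie algebras, and the relations come from the Kodaira--Spencer classes. For semi-abelian varieties and additive groups the description holds over every field. It shows that a published vanishing theorem for the additive group and an abelian variety fails in characteristic $0$. We also identify, in characteristic $0$, the $K$-group of the additive group and the $0$-cycles of a smooth projective $d$-fold $X$ with $H^d(X,\Omega^d_{X/\Z})$.
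\end{abstract}

\section{Introduction}

M.~Somekawa \cite{Som} attached to semi-abelian varieties $G_1,\ldots,G_q$ over a field $k$ a group generated by symbols, subject to a projection formula and a Weil reciprocity law. For $G_i=\Gm$ it is the Milnor $K$-group. Motivated by the additive higher Chow groups of S.~Bloch and H.~Esnault \cite{BE}, T.~Hiranouchi allowed one additive factor and proved
\begin{equation}\label{eq:Hir}
K(k;\Ga,\overbrace{\Gm,\ldots,\Gm}^{q})\isomto\Omega^q_k:=\Omega^q_{k/\Z}
\end{equation}
for perfect $k$ (\cite{Hir}, Thm.\ 3.7). F.~Ivorra and K.~R\"ulling obtained the same answer for their $K$-group $T$ of reciprocity functors in characteristic $0$ (\cite{IR}, Thm.\ 5.4.7). R\"ulling, Sugiyama and Yamazaki \cite{RSY} extended it to tensor products of reciprocity sheaves and treated two additive factors. Koizumi and Miyazaki \cite{KM} proved a de Rham--Witt version. Recently Hiranouchi and Sugiyama \cite{HS} computed the tensor product of any number of copies of $\Ga$ and $\Gm$ in characteristic $\neq2$.

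All the groups in these computations are linear. For an abelian variety $A$, it is asserted in \cite{RY}, Corollary 1.2, that $T(\Ga,A,\ldots)$ vanishes on perfect fields. In this note we extend (\ref{eq:Hir}) to all commutative algebraic groups in characteristic $0$, and we find that abelian varieties do contribute.

Let $G$ be an algebraic group with Lie algebra $\fg$. Since its tangent bundle is trivial, its Kodaira--Spencer class is a linear map
\[
\kappa_G:H^1(G,\cO_G)^{\vee}\to\Omega^1_k\otimes\fg
\]
of finite rank. Denote its image by $W_G$. For $G_1,\ldots,G_q$ put
\begin{equation}\label{eq:Omega}
\Omega^n_k(G_1,\ldots,G_q):=
\frac{\Omega^n_k\otimes\fg_1\otimes\cdots\otimes\fg_q}
{\sum_i\Omega^{n-1}_k\wedge(\fg_1\otimes\cdots\otimes W_{G_i}\otimes\cdots\otimes\fg_q)}.
\end{equation}
For $I\subset\{1,\ldots,q\}$ let $G_I$ be the family $(G_i)_{i\in I}$. Let $V_G$ be the largest vector group quotient of $G$, regarded as a vector space. The $K$-group below is given in Definition \ref{def:K}.

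\begin{theorem}[Thm.\ \ref{thm:main}]\label{thm:intro}
Let $G_1,\ldots,G_q$ be algebraic groups over a field $k$. If $\Char(k)>0$, assume that each of them is a semi-abelian variety or $\Ga$. Then
\[
K(k;\Ga,G_1,\ldots,G_q)\isomto
\bigoplus_{I\subset\{1,\ldots,q\}}\Omega^{\#I}_k(G_I)\otimes\bigotimes_{j\notin I}V_{G_j}.
\]
In particular, for semi-abelian varieties over an arbitrary field,
\[
K(k;\Ga,G_1,\ldots,G_q)\isomto\Omega^q_k(G_1,\ldots,G_q).
\]
\end{theorem}

For affine groups $W_G=0$, so we recover (\ref{eq:Hir}) and the binomial formula of \cite{HS}. For an abelian variety $A\neq0$ we get
\[
K(k;\Ga,A)\simeq\Coker\bigl(\kappa_A:H^1(A,\cO_A)^\vee\to\Omega^1_k\otimes\Lie A\bigr),
\]
which is non-zero whenever $\dim_k\Omega^1_k\ge2$.

In characteristic $0$ the answer is insensitive to the form of the reciprocity law. Our group is the tensor product of \cite{RSY}, and for semi-abelian varieties it is the group $T$ of \cite{IR} (Cor.\ \ref{cor:T}). Hence the vanishing asserted in \cite{RY} is false in characteristic $0$; the gap is located in Remark \ref{rem:RY}. Our group can also be presented by local symbols, as in \cite{Hir}, and for tori it is exactly the group defined there. For split semi-abelian varieties the modulus condition of \cite{Hir} ignores the abelian part. We compute the resulting smaller group too (Prop.\ \ref{prop:Hir}).

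The same method applies to the Mackey functor $\cCH_0(X)$ of $0$-cycles.

\begin{theorem}[Thm.\ \ref{thm:CH}]
For a smooth projective variety $X$ of dimension $d$ over a field $k$ of characteristic $0$, the cycle class gives
\[
K(k;\Ga,\cCH_0(X))\isomto H^d(X,\Omega^d_{X/\Z}).
\]
\end{theorem}

\noindent
The right hand side is Bloch's tangent space to $H^d(X,\mathcal{K}_{d+1})$ (\textit{cf.}\ \cite{Bl}), as one would expect of an additive analogue of $SK_1(X)$. We do not treat unipotent groups other than $\Ga$ in positive characteristic.

\medskip\noindent
\textit{Outline of this paper.}
In Section \ref{sec:dlog} we attach to $G$ a logarithmic derivative with values in $\Omega^1_k(G)$. It is the first order part of Manin's map \cite{Man}, and a differential character in the sense of Buium \cite{Bu}. Section \ref{sec:diff} contains the main step: a function on the points of a curve which satisfies the reciprocity law is a differential function of order one (Prop.\ \ref{prop:curve}). In Section \ref{sec:K} we apply this to linear forms on the $K$-group, which proves Theorem \ref{thm:intro}, and we compare the various definitions. Section \ref{sec:mix} deals with $0$-cycles.

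An \textit{algebraic group} is always smooth, connected and commutative, and in positive characteristic it is a semi-abelian variety or $\Ga$. Differentials are absolute and tensor products of vector spaces are over $k$, unless indicated otherwise. Curves are integral. For a closed point $P$ of a regular curve with function field $K$, we write $\cO_P$, $\fp_P$, $v_P$ and $K_P$ for the local ring, its maximal ideal, the valuation and the completion. We call $P$ a \textit{pole} of $g\in G(K)$ if $g\notin G(\cO_P)$.

\section{Logarithmic derivatives and residues}\label{sec:dlog}

We use the traces and residues of Kunz (\cite{Kunz}, Sects.\ 16, 17; see also \cite{IR}, Sect.\ 2). For a finite extension $E/k$, the trace $\Tr_{E/k}:\Omega^\bullet_E\to\Omega^\bullet_k$ is $\Omega^\bullet_k$-linear and transitive. It commutes with $d$ and with separable base change, and it is the usual trace in degree $0$. For a regular projective curve $C$ over $k$ with function field $K$, the residues $\Res_P:\Omega^{n+1}_K\to\Omega^n_k$ are left $\Omega^\bullet_k$-linear and vanish on $\Omega^\bullet_{\cO_P}$. They satisfy
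\begin{equation}\label{eq:res}
\Res_P(\alpha\dlog f)=v_P(f)\Tr_{k(P)/k}\alpha(P),\qquad \sum_P\Res_P=0,
\end{equation}
for $\alpha\in\Omega^n_{\cO_P}$ and $f\in K^\times$.

Let $G$ be an algebraic group over $k$, and let $\theta\in\Gamma(G,\Omega^1_{G/k}\otimes\fg)$ be its Maurer--Cartan form. The class $\kappa_G\in H^1(G,\cO_G)\otimes\Omega^1_k\otimes\fg$ is the boundary of $\theta$ for the exact sequence
\[
0\to\cO_G\otimes\Omega^1_k\otimes\fg\to\Omega^1_G\otimes\fg\to\Omega^1_{G/k}\otimes\fg\to0 .
\]
For a $k$-algebra or $k$-scheme $R$, define $\Omega^n_R(G_1,\ldots,G_q)$ by replacing $\Omega^\bullet_k$ with $\Omega^\bullet_R$ in (\ref{eq:Omega}). Since $\kappa_G$ is compatible with extension of the base field, so is this definition. By linearity, traces and residues pass to these quotients, and (\ref{eq:res}) remains valid.

\begin{lemma}\label{lem:theta}
The form $\theta$ has a lift $\tilde\theta\in\Gamma(G,\Omega^1_G(G))$ such that
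\[
\dlog_G:G(R)\to\Omega^1_R(G);\quad g\mapsto g^*\tilde\theta
\]
is a homomorphism for every $k$-algebra $R$. It is unique if $\Hom(G,\Ga)=0$.
\end{lemma}
\begin{proof}
For $\Ga$ take $dx$. In general $\kappa_G$ dies in $H^1(G,\cO_G)\otimes\Omega^1_k(G)$, so some lift $\theta'$ exists. Let $s,p_1,p_2:G\times G\to G$ be the sum and the projections. Then $s^*\theta'-p_1^*\theta'-p_2^*\theta'$ is a symmetric $2$-cocycle in $\cO(G\times G)\otimes\Omega^1_k(G)$. It defines a commutative extension of the affine quotient $\Spec\cO(G)$ of $G$ (\cite{DG}, Chap.\ III, Sect.\ 3.8) by a vector group. This extension splits, because either $\Char(k)=0$ or $\Spec\cO(G)$ is a torus. So the cocycle is a coboundary, and we can correct $\theta'$. Two solutions differ by an element of $\Hom(G,\Ga)\otimes\Omega^1_k(G)$.
\end{proof}

We fix $\tilde\theta$, taking $dx$ for $\Ga$. Let $\nu:G\to V_G$ be the quotient map, which is the identity for $\Ga$. Put
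\begin{gather*}
D_R(G_1,\ldots,G_q):=\bigoplus_{I}\Omega^{\#I}_R(G_I)\otimes\bigotimes_{j\notin I}V_{G_j},\\
\mu:=(\dlog_G,\nu):G(R)\to D_R(G)=\Omega^1_R(G)\oplus(R\otimes V_G).
\end{gather*}
The wedge product gives a surjection
\begin{equation}\label{eq:prod}
D_k(G_1)\otimes\cdots\otimes D_k(G_q)\to D_k(G_1,\ldots,G_q),
\end{equation}
and similarly over $R$. The kernel of (\ref{eq:prod}) is spanned by the tensors which have, in two places $i\neq j$, entries $\omega\otimes v_i$ and $\omega\otimes v_j$ with the same $\omega\in\Omega^1_k$.

Suppose for the moment that $k$ is separably closed, and let $P$ be a closed point of a regular curve with function field $K$. The group $G$ is an extension of an abelian variety $A$ by $T\times\Ga^r$, where $T$ is a split torus. We have $A(K)=A(\cO_P)$, and $G(\cO_P)\to A(\cO_P)$ is onto. Hence any $g\in G(K)$ can be written as
\begin{equation}\label{eq:dec}
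g=g'+\tau+u,\qquad g'\in G(\cO_P),\quad \tau\in T(K),\quad u\in K^r,
\end{equation}
with $u$ unique modulo $\cO_P^r$. Let $n_P(g)\ge0$ be the order of the pole of $u$. It is $0$ for semi-abelian varieties. For $g\in G(\cO_P)$, let $m_P(g)\ge0$ be the supremum of the $m$ such that $g$ vanishes in $G(\cO_P/\fp_P^m)$. Over a general field, we define these numbers by passing to the separable closure.

Let $t$ be a uniformizer at $P$, and let $\Lambda\subset\Omega^\bullet_K$ be the subring generated by $\Omega^\bullet_{\cO_P}$ and $\dlog t$. A form with coefficients has \textit{order $\ge m$} if it is represented by a form with entries in $t^m\Lambda$. Such bounds add under products. A form of order $\ge1$ is regular, so its residue is $0$.

\begin{lemma}\label{lem:order}
Let $k$ be separably closed, $f\in K^\times$ and $g\in G(K)$.

\noindent$\mathrm{(i)}$ $\dlog f$ has order $\ge\max\{0,v_P(f-1)\}$.

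\noindent$\mathrm{(ii)}$ $\mu(g)$ has order $\ge-n_P(g)$.

\noindent$\mathrm{(iii)}$ If $g\in G(\cO_P)$, then $\mu(g)$ has order $\ge m_P(g)$.
\end{lemma}
\begin{proof}
(i) follows from $d(t^mx)=t^m(dx+mx\dlog t)$.

(ii) An additive lift of $\theta$ on a subgroup is unique up to a homomorphism to a vector group. So $\mu(\tau)$ is a constant linear combination of the $\dlog$ of the coordinates of $\tau$, and $\mu(u)$ is a constant linear combination of the $u_j$ and $du_j$. Now use (\ref{eq:dec}).

(iii) If $g$ vanishes modulo $t^m$, then $\mu(g)$ dies in $D_{\cO_P/t^m}(G)$. The kernel of $\Omega^1_{\cO_P}\to\Omega^1_{\cO_P/t^m}$ is $t^m\Omega^1_{\cO_P}+\cO_P\,d(t^m)$, which lies in $t^m\Lambda$.
\end{proof}

The next lemma is needed only for inseparable extensions.

\begin{lemma}\label{lem:move}
Let $k$ be separably closed, $E/k$ an extension of degree $p=\Char(k)>0$, $H$ a smooth $k$-scheme and $x\in H(E)$. There are a regular projective curve $C$, an open subset $U$, a morphism $g:U\to H$ and a point $P\in U$ with $k(P)=E$ and $g(P)=x$, having the following property. For every effective divisor $\fm$ with support $C\smallsetminus U$, there is $f\equiv1\bmod\fm$ such that $\Div(f)+P$ is supported on $U(k)$.
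\end{lemma}
\begin{proof}
View $\Spec E$ as a closed point of $\A^1$. As $H$ is smooth, $x$ extends to an \'etale neighborhood $(U,P)$ of this point with $k(P)=E$. Let $C$ be the regular compactification of $U$. Take sufficiently many distinct points $Q_1,\ldots,Q_r\in U(k)$. By Riemann--Roch, some $u\in H^0(C,\cO(P+\sum Q_j-\fm))$ has poles at both $P$ and $Q_1$. The map $u:C\to\PP^1$ is \'etale at $Q_1$, hence generically \'etale. So $f=1-cu$ works for all but finitely many $c\in k$.
\end{proof}

For a finite extension $E/k$, let $N_{E/k}:G(E)\to G(k)$ be the norm (\cite{SGA4}, Exp.\ XVII, 6.3).

\begin{lemma}\label{lem:norm}
We have $\Tr_{E/k}\circ\mu=\mu\circ N_{E/k}$.
\end{lemma}
\begin{proof}
If $E/k$ is separable, both sides are sums of conjugates. For $\Ga$, use that the trace commutes with $d$. By transitivity and separable base change, we are left with the case where $G$ is semi-abelian, $k$ is separably closed and $[E:k]=p$. For $x\in G(E)$, take $g$ and $f$ as in Lemma \ref{lem:move}, with $\fm$ reduced. The norm of $g$ along $f$ is a morphism $\PP^1\smallsetminus\{1\}\to G$, hence constant. Its values at $0$ and $\infty$ give
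\[
\sum_{Q\in U}v_Q(f)N_{k(Q)/k}\,g(Q)=0 .
\]
By (\ref{eq:res}) and Lemma \ref{lem:order}, also $\sum_{Q\in U}v_Q(f)\Tr_{k(Q)/k}\mu(g(Q))=0$. Apply $\mu$ to the first equality and subtract. Only the term at $P$ remains.
\end{proof}

\section{Differential functions}\label{sec:diff}

In this section $k$ is separably closed. Let $X$ be a smooth $k$-scheme with \'etale coordinates $x_1,\ldots,x_d$. For $P\in X(k)$ put $d_iP:=d(x_i(P))\in\Omega^1_k$.

\begin{lemma}\label{lem:dense}
Let $F:(\Omega^1_k)^d\to\cO(X)$ be a map such that the function $F(d_1P,\ldots,d_dP)$ vanishes at $P$ for every $P\in X(k)$.

\noindent$\mathrm{(i)}$ If $F(\omega_1,\ldots,\omega_d)=\sum_{I\subset\{1,\ldots,d\}}h_I(\bigotimes_{i\in I}\omega_i)$ with $k$-linear maps $h_I$, then all $h_I$ are zero.

\noindent$\mathrm{(ii)}$ If $d=1$ and $F(\omega)=b_0+b_1(\omega)+b_2(\omega,\omega)$ with $b_1$ linear and $b_2$ bilinear, then $b_2(\omega,\omega)=0$ for all $\omega$.
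\end{lemma}
\begin{proof}
Let $k_0$ be $\Q$ if $\Char(k)=0$, and $k^p$ if $\Char(k)=p>0$. It is an infinite subfield killed by $d$. For $c\in k^d$, the rational points with coordinates in $c+k_0^d$ are dense in $X$. Therefore $F(dc_1,\ldots,dc_d)=0$.

For (i), put $c_i=0$ for $i\notin I$ and use induction on $\#I$. For (ii), multiplying $c$ by elements of $k_0$ gives $b_2(dc,dc)=0$ for all $c$. Applied to $c+c'$, this shows that $b_2$ is alternating on the spanning set of exact forms, hence everywhere.
\end{proof}

\begin{definition}
A function $\rho:X(k)\to k$ on a smooth $k$-scheme is \textit{differential} if locally, in \'etale coordinates,
\[
\rho(P)=h_0(P)+\sum_ih_i(d_iP)(P)
\]
with $h_0\in\cO(X)$ and $k$-linear maps $h_i:\Omega^1_k\to\cO(X)$. Its \textit{symbol} is the $\cO_X$-linear map $\Omega^1_k\otimes T_X\to\cO_X$ given by $\omega\otimes\partial/\partial x_i\mapsto h_i(\omega)$.
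\end{definition}

An absolute $1$-form on $X$ is locally $\alpha=\eta+\sum a_i\,dx_i$ with $\eta\in\cO(X)\otimes\Omega^1_k$, and then
\begin{equation}\label{eq:chain}
P^*\alpha=\eta(P)+\sum_ia_i(P)\,d_iP .
\end{equation}
By (\ref{eq:chain}) and Lemma \ref{lem:dense}, the definition and the symbol do not depend on the coordinates and are compatible with pull-back. The symbol vanishes exactly for regular functions. If $Y\to X$ is \'etale and surjective, and $\rho$ becomes differential on $Y$, then $\rho$ is differential. Indeed, use coordinates coming from $X$. The coefficients on $Y$ have equal pull-backs to $Y\times_XY$ by Lemma \ref{lem:dense}, so they descend.

Put $e(n):=2n$ if $\Char(k)\neq2$, and $e(n):=n+1$ if $\Char(k)=2$.

\begin{proposition}\label{prop:curve}
Let $C$ be a regular projective curve, $U\subset C$ a smooth dense open subset, and $\fm$ an effective divisor with support $S=C\smallsetminus U$. Let $\rho_P:k(P)\to k$ be linear maps, indexed by the closed points of $U$. Suppose that
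\[
\sum_{P\in|\Div f|}v_P(f)\rho_P(a(P))=0
\]
whenever $a\in K$ has no pole on $S$, $f\equiv1\bmod\fm$, and $v_P(f-1)\ge e(n)$ at every pole $P$ of $a$, where $n$ is the order of the pole. Then there is an $\cO_U$-linear map $\Theta:\Omega^1_U\to\Omega^1_{U/k}$ such that
\[
v_P(f)\rho_P(a(P))=\Res_P(a\,\Theta(\dlog f))\qquad(P\in U,\ a\in\cO_P,\ f\in K^\times).
\]
In particular, $P\mapsto\rho_P(1)$ is a differential function on $U(k)$.
\end{proposition}
\begin{proof}
We use local and global duality on $C$ as in \cite{Tate}. The dualizing sheaf $\omega_C$ restricts to $\Omega^1_{U/k}$ on $U$.

\step{Local forms}
Let $\cO_S$ be the ring of functions without poles on $S$. For $a\in\cO_S$, the hypothesis says that $P\mapsto\rho_P(a(P))$ has a modulus. So it has unique local symbols $(a,f)_P\in k$ (\cite{Serre}, Chap.\ III, Prop.\ 1; the proof uses only weak approximation). They are homomorphisms in $f\in K^\times$, and their sum over $C$ is $0$. If $P\in U$ is not a pole of $a$, then $(a,f)_P=v_P(f)\rho_P(a(P))$. At the other points, $(a,f)_P$ vanishes when $f$ satisfies there the congruence of the hypothesis. By uniqueness the symbols are $k$-linear in $a$.

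For $P\in U$, the linear form $a\mapsto(a,f)_P$ factors through $\cO_S/(\cO_S\cap\fp_P)=K/\fp_P$. Hence
\[
(a,f)_P=\Res_P(a\,\Theta_P(f))
\]
for a unique $\Theta_P(f)\in K_P\otimes_K\Omega^1_{K/k}$. The map $\Theta_P$ is a homomorphism, and

\smallskip
(a) $v_P(\Theta_P(f))\ge-1$, and $v_P(\Theta_P(f))\ge0$ if $v_P(f)=0$;

(b) $v_P(\Theta_P(f))\ge n$ if $n\ge1$ and $v_P(f-1)\ge e(n)$.

\smallskip\noindent
In particular $\Theta_P$ is $P$-adically continuous. Roots of unity have order invertible in $k$, so all symbols vanish on them.

Let $\Gamma\subset K^\times$ be the group of functions congruent to a root of unity modulo $\fm$. For $f\in\Gamma$ we have $\sum_{P\in U}\Res_P(a\,\Theta_P(f))=0$ for all $a\in\cO_S$. By duality, the $\Theta_P(f)$ are then the expansions of a single rational section $\Theta_C(f)$ of $\omega_C$, which is regular on $S$.

\step{The Cathelineau relation}
Fix a closed point $P_0\in U$ and $f_0\in K^\times$ with $v_{P_0}(f_0)>0$. We claim that
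\begin{equation}\label{eq:Cath}
f_0\,\Theta_{P_0}(f_0)+(1-f_0)\,\Theta_{P_0}(1-f_0)=0 .
\end{equation}
Let $N=2$ if $\Char(k)\neq2$, and $N=3$ otherwise. Choose $\zeta\neq\zeta'$ in $k$ such that $\zeta,1-\zeta,\zeta',1-\zeta'$ are roots of unity. In characteristic $0$ take the primitive sixth roots of unity, and in characteristic $p$ take two elements of $\overline{\mathbb{F}}_p\smallsetminus\{0,1\}$. Choose further points $Q_1,\ldots,Q_M\in U$ with $M\ge1$ and $M>\deg\omega_C+\frac N2\deg\fm$. Consider functions
\[
f=\frac{\zeta-\zeta'h^N}{1-h^N},\qquad\text{that is,}\qquad h^N=\frac{f-\zeta}{f-\zeta'} .
\]
In the completion at $P_0$ or $Q_j$, the second equation can be solved for $h$ whenever $f$ lies in the maximal ideal. So, by weak approximation, we can find $h\in K^\times$ with three properties: the part of $\Div(h)$ on $S$ is $\fm$; $f$ has a double zero at each $Q_j$; and $f$ is as close as we like to $f_0$ at $P_0$. Then $f$ and $1-f$ lie in $\Gamma$, and we can form
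\[
\varepsilon:=f\,\Theta_C(f)+(1-f)\,\Theta_C(1-f).
\]
We bound its valuations.
\begin{itemize}
\item Outside the poles of $f$, it is regular. This is clear on $S$, and follows from (a) on $U$.
\item At a pole $P$ of $f$, write $\varepsilon=f\,\Theta_C(f/(1-f))+\Theta_C(1-f)$. By (a), $v_P(\varepsilon)\ge v_P(f)$. The polar divisor of $f$ has degree $N\deg h$.
\item At a zero or pole $P\in U$ of $h$ of order $r$, both $f$ and $1-f$ are congruent to roots of unity modulo $\fp_P^{Nr}$. By (b), $v_P(\varepsilon)\ge r$ if $N=2$, and $v_P(\varepsilon)\ge3r-1$ if $N=3$. In both cases $v_P(\varepsilon)\ge Nr/2$.
\item At $Q_j$ we have $v_{Q_j}(\varepsilon)\ge1$, by (a) and (b), since $e(1)=2$.
\end{itemize}
If $\varepsilon\neq0$, these bounds give
\[
\deg\omega_C\ge-N\deg h+\tfrac N2(2\deg h-\deg\fm)+M=M-\tfrac N2\deg\fm,
\]
which contradicts the choice of $M$. So $\varepsilon=0$, and (\ref{eq:Cath}) follows by continuity.

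\step{Definition of $\Theta$}
For $P\in U$ put $\delta_P(x):=x\,\Theta_P(x)$ and $\delta_P(0):=0$. This map satisfies the Leibniz rule. If $v_P(x)>v_P(y)$, then (\ref{eq:Cath}) for $f_0=x/(x+y)$ gives $\delta_P(x+y)=\delta_P(x)+\delta_P(y)$. For arbitrary $x,y$, take $z$ with a pole of large order at $P$. Then
\[
\delta_P(x+y)+\delta_P(z)=\delta_P(x+y+z)=\delta_P(x)+\delta_P(y)+\delta_P(z).
\]
Thus $\delta_P$ is a derivation. On $\Gamma$ it has values in $\Omega^1_{K/k}$ and does not depend on $P$. Since $\Gamma$ generates the field $K$, all the $\delta_P$ are equal to one derivation $\delta:K\to\Omega^1_{K/k}$. By (a) it maps $\cO_P$ to regular forms for each $P\in U$. So $\Theta(dx):=\delta(x)$ is the required map.

Finally, let $t$ be an \'etale coordinate, $P\in U(k)$ and $c=t(P)$. Taking $a=1$ and $f=t-c$, we get
\begin{equation}\label{eq:value}
\rho_P(1)=\frac{\Theta(dt)}{dt}(P)-\frac{\Theta(dc)}{dt}(P),
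\end{equation}
which is a differential function of $P$.
\end{proof}

\begin{proposition}\label{prop:char}
Let $\lambda:G(k)\to k$ be a homomorphism whose pull-back to every smooth curve $U\to G$ is differential. Then $\lambda=\ell\circ\dlog_G+F$ for a unique linear form $\ell$ on $\Omega^1_k(G)$ and a unique $F\in\Hom(G,\Ga)$.
\end{proposition}
\begin{proof}
Choose smooth curves $U_i\to G$ through $0$ whose tangent vectors form a basis of $\fg$. The sum map $\prod U_i\to G$ is \'etale on a non-empty open subset, and the pull-back of $\lambda$ is a sum of differential functions. So $\lambda$ is differential on an open subset of $G$, and by translation on all of $G$.

A translation changes $\lambda$ by a constant. Hence the symbol of $\lambda$ is invariant, that is, it is a linear form $\ell$ on $\Omega^1_k\otimes\fg$. Choose lifts $\theta_\alpha$ of $\theta$ to $\Omega^1_G\otimes\fg$ on an affine covering. By (\ref{eq:chain}), the function $P\mapsto\ell(P^*\theta_\alpha)$ is differential with symbol $\ell$. So $u_\alpha(P):=\lambda(P)-\ell(P^*\theta_\alpha)$ is regular, and $\ell(\theta_\alpha-\theta_\beta)=u_\beta-u_\alpha$. This means that $\ell$ sends $\kappa_G$ to $0\in H^1(G,\cO_G)$, or equivalently that $\ell(W_G)=0$.

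Now $F:=\lambda-\ell\circ\dlog_G$ is a homomorphism with zero symbol, so $F\in\Hom(G,\Ga)$. Uniqueness holds because $\ell$ must be the symbol of $\lambda$.
\end{proof}

\section{Somekawa $K$-groups}\label{sec:K}

Let $k$ be a field, and put $G_0:=\Ga$. The Mackey product $(G_0\otimesM\cdots\otimesM G_q)(k)$ is generated by multi-additive symbols $\{g_0,\ldots,g_q\}_{E/k}$, where $E/k$ is finite and $g_i\in G_i(E)$. They are subject to the relation

\smallskip\noindent
(PF) $\{g_0,\ldots,g_i,\ldots,g_q\}_{E'/k}=\{g_0,\ldots,N_{E'/E}\,g_i,\ldots,g_q\}_{E/k}$, if $E\subset E'$ and $g_j\in G_j(E)$ for all $j\neq i$.

\begin{definition}\label{def:K}
The \textit{Somekawa $K$-group} $K(k;\Ga,G_1,\ldots,G_q)$ is the quotient of the Mackey product by the subgroup $R$ generated by the following elements.

\smallskip\noindent
(WR) Let $C$ be a regular projective curve over $k$ with function field $K$. Let $g_i\in G_i(K)$ for $0\le i\le q$, and let $S$ be the set of their poles. Let $f\in K^\times$ satisfy $v_P(f-1)>\sum_in_P(g_i)$ for all $P\in S$. The element is
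\[
\sum_{P\notin S}v_P(f)\{g_0(P),\ldots,g_q(P)\}_{k(P)/k}.
\]
We call it \textit{basic} if no two of the $g_i$ have a common pole and, in addition, $v_P(f-1)\ge2\sum_in_P(g_i)$ for $P\in S$.
\end{definition}

These are relations of geometric type in the sense of \cite{KY} and \cite{IR}, with the sharp modulus used in \cite{KM}. Multiplication on $g_0$ makes the $K$-group a $k$-vector space.

For a finite Galois extension $k'/k$, the restriction $\res$ and the norm $N_{k'/k}$ of the Mackey product preserve $R$, and they preserve the subgroup generated by basic elements. Choose $c\in k'$ of trace $1$. By (PF) we have $N_{k'/k}(c\res x)=x$, and $\res N_{k'/k}(cy)=\sum_\sigma\sigma(c)\sigma(y)$. Every symbol or relation over the separable closure $k^s$ is defined over some $k'$. Hence
\begin{equation}\label{eq:descent}
K(k;\Ga,G_1,\ldots,G_q)=K(k^s;\Ga,G_1,\ldots,G_q)^{\mathrm{Gal}(k^s/k)}.
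\end{equation}
The same argument applies to all variants of the $K$-group considered below.

\begin{theorem}\label{thm:main}
The formula
\[
\psi(\{a,g_1,\ldots,g_q\}_{E/k}):=\Tr_{E/k}\bigl(a\,\mu(g_1)\cdots\mu(g_q)\bigr)
\]
defines an isomorphism of $k$-vector spaces
\[
\psi:K(k;\Ga,G_1,\ldots,G_q)\isomto D_k(G_1,\ldots,G_q).
\]
If $\Char(k)=0$, then $R$ is generated by the basic elements.
\end{theorem}
\begin{proof}
In characteristic $0$, the proof of injectivity will use only basic elements. This gives the last assertion.

\step{Definition of $\psi$}
The map respects (PF), by Lemma \ref{lem:norm} and the linearity of the trace. It commutes with restriction and with the Galois action, and $D_{k^s}=k^s\otimes D_k$. By (\ref{eq:descent}), we may assume from now on that $k$ is separably closed.

For data as in (WR), consider the form $g_0\,\mu(g_1)\cdots\mu(g_q)\dlog f$. It has order $\ge1$ at every $P\in S$, by Lemma \ref{lem:order}. At $P\notin S$, its residue is $v_P(f)\psi(\{g_0(P),\ldots,g_q(P)\}_{k(P)/k})$. The residue theorem gives $\psi(R)=0$.

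\step{Surjectivity}
By the uniqueness in Proposition \ref{prop:char}, a linear form on $D_k(G_i)$ which vanishes on $\mu(G_i(k))$ is zero. So $\mu(G_i(k))$ spans $D_k(G_i)$. As (\ref{eq:prod}) is onto, so is $\psi$.

\step{Reduction to rational symbols}
The $K$-group is generated by symbols over $k$. To see this, let $E\neq k$ be a finite extension, and choose a subfield $E_1\supset k$ with $[E:E_1]=p$. Apply Lemma \ref{lem:move} over $E_1$ to $H=\prod_{i\ge0}G_i$, with $\fm$ large. Then (WR) expresses any symbol over $E$ by symbols over $E_1$, and we conclude by induction on the degree.

\step{Injectivity}
Let $\lambda$ be a linear form on the $K$-group. We show that it factors through $\psi$. Put
\[
\rho(g_1,\ldots,g_q):=\lambda(\{1,g_1,\ldots,g_q\}_{k/k}).
\]
Let $C$ be a regular projective curve and $g_1\in G_1(K),\ldots,g_q\in G_q(K)$, no two having a common pole. Let $U$ be the set of smooth points which are not poles, and suppose it is non-empty. By (WR), Proposition \ref{prop:curve} applies to
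\[
\rho_P(a):=\lambda(\{a,g_1(P),\ldots,g_q(P)\}_{k(P)/k})
\]
with $\fm$ large. In characteristic $0$ the relations needed are basic. Hence
\begin{equation}\label{eq:isdiff}
P\mapsto\rho(g_1(P),\ldots,g_q(P))\ \text{ is differential on }U(k).
\end{equation}

First let only $g_i$ vary. By Proposition \ref{prop:char}, $\rho$ has the form $\ell\circ\dlog_{G_i}+F$ as a function of $g_i$. We check that $F$ is a linear form on $V_{G_i}$. This is automatic unless $G_i=\Ga$ and $\Char(k)=p>0$. In that case $F$ is an additive polynomial. Suppose that its leading term is $cx^{p^r}$ with $r\ge1$, and put $n=p^r+1$. Apply (WR) on $\PP^1$ to $g_0=g_i=t$ and $f=1-t^{-n}$, which is allowed since $n>2$. As $d$ kills roots of unity, we get
\[
0=\sum_{\zeta^n=1}\zeta F(\zeta)=nc,
\]
a contradiction.

So in each variable $\rho$ is a linear form in $\mu(g_i)$. The maps $k\otimes_\Z G_i(k)\to D_k(G_i)$ are onto, and the tensor product is right exact. Therefore
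\[
\rho(g_1,\ldots,g_q)=\Phi(\mu(g_1),\ldots,\mu(g_q))
\]
for a multilinear form $\Phi$ on $\prod D_k(G_i)$. It remains to show that $\Phi$ vanishes on the kernel of (\ref{eq:prod}).

Fix $i\neq j$, $v_i\in\fg_i$ and $v_j\in\fg_j$. For $l=i,j$ choose a regular projective curve $C_l$, a smooth rational point $P_l$ with local parameter $t_l$, and $g_l\in G_l(k(C_l))$ regular at $P_l$ with $(dg_l/dt_l)(P_l)=v_l$. By weak approximation, we may assume that $t_i=\infty$ at the poles of $g_i$ and that $t_j=1$ at the poles of $g_j$. Let $C$ be the normalization of the component of $C_i\times_{\PP^1}C_j$ through $P_0=(P_i,P_j)$. On $C$, the function $t=t_i=t_j$ is an \'etale coordinate near $P_0$, and $g_i$, $g_j$ have no common pole. Let the other $g_l$ be arbitrary constants.

For $P$ near $P_0$, put $\omega=d(t(P))$. By (\ref{eq:chain}), for $l=i,j$,
\[
\mu(g_l(P))=\alpha_l(P)+\omega\otimes g_l'(P),
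\]
where $\alpha_l$ is a regular function with values in $D_k(G_l)$, and $g_l'=dg_l/dt$. Thus $\rho(g_1(P),\ldots,g_q(P))$ is a polynomial of degree $\le2$ in $\omega$ with regular coefficients. Its quadratic term is
\[
\Phi(\ldots,\omega\otimes g_i'(P),\ldots,\omega\otimes g_j'(P),\ldots).
\]
By (\ref{eq:isdiff}) and Lemma \ref{lem:dense} (ii), this term vanishes for all $\omega\in\Omega^1_k$ and all $P$ near $P_0$. Take $P=P_0$. The remaining entries $\mu(g_l)$ span $D_k(G_l)$, so $\Phi$ factors through (\ref{eq:prod}), as required.
\end{proof}

For the rest of this section $\Char(k)=0$. Let $\partial_P:G(K)\times K^\times\to G(k(P))$ be the local symbol of Rosenlicht and Serre (\cite{Serre}, Chap.\ III). It is the tame symbol for $\Gm$ and the residue of $g\dlog f$ for $\Ga$. By (\ref{eq:dec}), the least modulus of $g$ is therefore $\sum(n_P(g)+1)P$, summed over the poles of $g$. Consider the following relation.

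\smallskip\noindent
(WR$'$) Suppose that for each $P$ there is $i=i(P)$ such that $g_j\in G_j(\cO_P)$ for all $j\neq i$ and, if $n_P(g_i)>0$,
\[
\sum_{j\neq i}m_P(g_j)+v_P(1-f)\ge2n_P(g_i).
\]
The element is $\sum_P\{g_0(P),\ldots,\partial_P(g_{i(P)},f),\ldots,g_q(P)\}_{k(P)/k}$.

\smallskip\noindent
For tori this is the relation of \cite{Hir}, Definition 3.4. For $G_j=T_j\times A_j$, that definition uses the number $m_P$ of the torus component of $g_j$ instead of $m_P(g_j)$. Let $K^H$ be the group so obtained.

\begin{proposition}\label{prop:Hir}
$\mathrm{(i)}$ For arbitrary $G_1,\ldots,G_q$, the elements $(\mathrm{WR}')$ generate $R$.

\noindent$\mathrm{(ii)}$ For split semi-abelian varieties $G_j=T_j\times A_j$, we have
\[
K^H(k;\Ga,G_1,\ldots,G_q)\simeq\Omega^q_k\otimes\Lie T_1\otimes\cdots\otimes\Lie T_q .
\]
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed.

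(i) A basic element is of type (WR$'$), because its local symbols at the points of $S$ vanish. By Theorem \ref{thm:main}, it is enough to show that $\psi$ kills (WR$'$). By the residue theorem, it suffices to check that $\psi$ of the term at $P$ is $\Res_P(g_0\,\mu(g_1)\cdots\mu(g_q)\dlog f)$.

Put $i=i(P)$. For $j\neq i$ write $g_j=g_j(P)+(g_j-g_j(P))$, and expand. By Lemma \ref{lem:order}, every term in which some $g_j-g_j(P)$ occurs is zero or has order at least
\[
\max\Bigl\{1,\sum_{j\neq i}m_P(g_j)\Bigr\}+\max\{0,v_P(1-f)\}-n_P(g_i)\ge1 .
\]
So we may replace each $g_j$ with $j\neq i$ by the constant $g_j(P)$. For $i=0$ we are done. For $i>0$ we need
\[
\Res_P(\mu(g_i)\dlog f)=\mu(\partial_P(g_i,f)).
\]
Both sides are local symbols for the function $Q\mapsto\mu(g_i(Q))$, so they agree by uniqueness.

(ii) The inclusions $T_j\to G_j$ and the projections $G_j\to T_j$ preserve the relations of $K^H$. So the $K$-group of the tori is a direct summand, with a complement generated by the symbols $\{b,\ldots,x,\ldots\}_{k/k}$ having an entry $x\in A_j(k)$. We show that these vanish.

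Choose a smooth projective curve $g:C\to A_j$ with distinct points $P_0,P_1$ mapping to $0,x$. Choose $a\dlog f\in\Omega^1_{K/k}$ with residues $-b$ at $P_0$, $b$ at $P_1$, and $0$ elsewhere. Take $g_0=a$, $g_j=g$ and the other entries constant. The torus component of $g$ is trivial, so the modulus condition is vacuous. The resulting relation is $\{b,\ldots,x,\ldots\}_{k/k}=0$. The assertion now follows from (i) and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:T}
Let $\Char(k)=0$, and let $F/k$ be a finitely generated field extension.

\noindent$\mathrm{(i)}$ For arbitrary $G_1,\ldots,G_q$, the tensor product of \cite{RSY} is
\[
h_0(\omega^{\mathbf{CI}}\Ga\otimes\omega^{\mathbf{CI}}G_1\otimes\cdots\otimes\omega^{\mathbf{CI}}G_q)(F)\simeq D_F(G_1,\ldots,G_q).
\]
$\mathrm{(ii)}$ For semi-abelian varieties, $T(\Ga,G_1,\ldots,G_q)(F)\simeq\Omega^q_F(G_1,\ldots,G_q)$.
\end{corollary}
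\begin{proof}
(i) By \cite{RSY}, Theorem 4.9, the left hand side is the Mackey product over $F$ modulo the sums in (WR) for which $f\equiv1\bmod\sum\fm_i$, where $\fm_i$ is a modulus of $g_i$. By \cite{RS}, Section 5, modulus can be understood here in the sense of Rosenlicht and Serre. These sums lie in $R$ and include the basic elements. Apply Theorem \ref{thm:main} over $F$.

(ii) The group $T(\Ga,G_1,\ldots,G_q)(F)$ is a quotient of the Mackey product in which (WR) holds (see the summary of \cite{IR} in \cite{RY}, Sect.\ 2.4). So it suffices to show that $\psi$ factors through it.

Let $X$ be regular of dimension $\le1$ and of finite type over a finitely generated extension of $k$. Locally $\Omega^\bullet_X\simeq\Omega^\bullet_k\otimes\Omega^\bullet_{X/k}$, so $\Omega^q_X(G_1,\ldots,G_q)$ is a locally free quasi-coherent sheaf. These sheaves inherit transfers from $\Omega^q$ and satisfy (\ref{eq:res}). Hence they form a reciprocity functor whose local symbols are the residues.

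The map $(a,g_1,\ldots,g_q)\mapsto a\,\mu(g_1)\cdots\mu(g_q)$ commutes with pull-back, and it satisfies the projection formula by Lemma \ref{lem:norm}. If $a$ has conductor $\le r$ at $P$, where $r\ge1$, then $n_P(a)<r$. By Lemma \ref{lem:order}, its image then has conductor $\le r$. This is condition (L3) of \cite{IR}, and the universal property of $T$ (\cite{IR}, 4.2.4) gives the factorization.
\end{proof}

\begin{remark}\label{rem:RY}
Corollary \ref{cor:T} contradicts the characteristic $0$ case of \cite{RY}, Corollary 1.2, and its consequence \cite{RSY}, Corollary 5.8. The non-vanishing can be seen directly, in the spirit of Mumford \cite{Mum}. Let $\omega\neq0$ be an invariant $1$-form on an elliptic curve $A$ over $\Q$. Then $(a,g)\mapsto a\,g^*\omega$ is a bilinear map of reciprocity functors $\Ga\times A\to\Omega^1$. It is non-zero at the generic point of $A$.

The gap is in the fourth case of \cite{RY}, Section 3. There a unit is shown to be congruent to a $p$-th power, whose local symbol is then zero. When $p=0$ the unit is only congruent to a constant, and the local symbol of a constant need not vanish. This objection does not concern positive characteristic.
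\end{remark}

\section{Mixed $K$-groups}\label{sec:mix}

Let $\Char(k)=0$, and let $X$ be a smooth projective variety of dimension $d\ge1$ over $k$. Let $\cCH_0(X)$ be the Mackey functor $E\mapsto\CH_0(X_E)$.

\begin{definition}
The \textit{mixed $K$-group} $K(k;\Ga,\cCH_0(X))$ is the quotient of $(\Ga\otimesM\cCH_0(X))(k)$ by the elements
\[
\sum_{P\in|\Div f|}v_P(f)\{a(P),s_P(z)\}_{k(P)/k}.
\]
Here $K$ is the function field of a smooth projective curve, $a\in K$, $z\in\CH_0(X_K)$, and $s_P$ is the specialization map (\cite{Ful}, Sect.\ 20.3). The function $f\in K^\times$ satisfies $v_P(f-1)>n_P(a)$ at the poles of $a$.
\end{definition}

The mixed $K$-group of \cite{Hir}, Section 4, has no condition at the poles of $a$, and is a quotient of this one.

For $k$ algebraically closed and $x\in X(k)$, let $\cl(x)\in H^d(X,\Omega^d_X)$ be the image of the local cohomology class of $\dlog\pi_1\cdots\dlog\pi_d$, where the $\pi_i$ are local parameters at $x$.

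\begin{theorem}\label{thm:CH}
There is a canonical isomorphism
\[
K(k;\Ga,\cCH_0(X))\isomto H^d(X,\Omega^d_X),
\]
which is given over the algebraic closure by $\{a,[x]\}\mapsto a\cl(x)$.
\end{theorem}
\begin{proof}
By (\ref{eq:descent}), we may assume that $k$ is algebraically closed. Both sides receive a linear map from $k\otimes_\Z Z_0(X)$, and we compare their duals.

\step{The dual of the right hand side}
By Serre duality it is the space of $\cO_X$-linear maps $\Theta:\Omega^d_X\to\Omega^d_{X/k}$. The value of $\Theta$ on $\cl(x)$ is
\[
\rho_\Theta(x):=\frac{\Theta(d\pi_1\cdots d\pi_d)}{d\pi_1\cdots d\pi_d}(x).
\]
In \'etale coordinates take $\pi_i=x_i-x_i(P)$ at the point $P$. This gives
\begin{equation}\label{eq:alt}
\rho_\Theta(P)=\sum_{I\subset\{1,\ldots,d\}}h_I\Bigl(\bigwedge_{i\in I}d_iP\Bigr)(P).
\end{equation}
The linear maps $h_I:\Omega^{\#I}_k\to\cO_X$ are, up to sign, the components of $\Theta$ in the decomposition $\Omega^d_X=\bigoplus_I\cO_X\otimes\Omega^{\#I}_k\wedge\bigwedge_{j\notin I}dx_j$. By Lemma \ref{lem:dense}, $\rho_\Theta$ determines $\Theta$, also locally. So the dual of $H^d(X,\Omega^d_X)$ is the space of functions on $X(k)$ which are locally of the form (\ref{eq:alt}). For $d=1$ these are the differential functions.

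\step{The dual of the left hand side}
Let $z$ be a closed point of $X_K$. Its residue field is the function field of a curve $C'$ with maps $\gamma:C'\to X$ and $C'\to C$, and $s_P(z)=\sum_{Q\mid P}e(Q/P)[\gamma(Q)]$. The condition on $(a,f)$ is stable under pull-back to $C'$. Rational equivalence is the case $a=1$. So the dual consists of the functions $\rho:X(k)\to k$ such that
\[
\sum_Pv_P(f)\,a(P)\,\rho(\gamma(P))=0
\]
for all smooth projective curves $\gamma:C\to X$ and all pairs $(a,f)$ satisfying the condition.

By Proposition \ref{prop:curve}, this implies that every $\rho\circ\gamma$ is differential. Conversely, if $\rho\circ\gamma=\rho_\Theta$ on $C$, then the sum above is the sum of the residues of $a\,\Theta(\dlog f)$, and so it vanishes.

It therefore remains to prove that $\rho$ is locally of the form (\ref{eq:alt}) if and only if its pull-back to every smooth projective curve is differential. Along a curve with \'etale coordinate $t$, formula (\ref{eq:chain}) gives $d_i\gamma(P)=\eta_i(P)+x_i'(P)\,d(t(P))$. A wedge product of such terms has degree $\le1$ in $d(t(P))$. This proves the ``only if'' part. Now assume that $\rho$ is differential on all curves.

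\step{Reduction to affine space}
Fix $x_0\in X(k)$. By Bertini's theorem, a general linear section of codimension $d$ through $x_0$ is transversal. So there is a finite flat map $\pi:X\to\PP^d$ with $\pi(x_0)\in\A^d$ which is \'etale over a neighborhood $Y$ of $\pi(x_0)$. For $b\in\cO(\pi^{-1}\A^d)$, define a function on $k^d$ by
\[
\sigma_b(y):=\sum_{\pi(x)=y}\mathrm{mult}_x(\pi)\,b(x)\rho(x).
\]
After shrinking $Y$, some such functions $b_1,\ldots,b_r$ form a basis of $\cO(\pi^{-1}Y)$ over $\cO(Y)$. Let $b_l^*$ be the dual basis for the trace form. Then
\[
\rho=\sum_lb_l^*\cdot(\sigma_{b_l}\circ\pi)\quad\text{on }\pi^{-1}Y .
\]
So it suffices to show that each $\sigma=\sigma_b$ has the form (\ref{eq:alt}).

\step{Restriction to lines}
Choose $n$ such that $b$ extends to a section of $\pi^*\cO(n)$. Let $L\subset\PP^d$ be a line meeting $\A^d$, with affine coordinate $s$. Write $\pi^*[L]=\sum m_\alpha[C_\alpha]$. Let $\Theta_\alpha$ correspond to the pull-back of $\rho$ to the normalization of $C_\alpha$, and put
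\[
\Theta(\beta):=\sum_\alpha m_\alpha\Tr_{k(C_\alpha)/k(s)}\bigl(b\,\Theta_\alpha(\beta)\bigr)\qquad(\beta\in\Omega^1_{k(s)}).
\]
We have $\pi^*\Div(s-c)=\sum m_\alpha\Div_{C_\alpha}(s-c)$ (\cite{Ful}, Sect.\ 1.7), and traces commute with residues. Hence $\sigma(c)=\Res_{s=c}\Theta(\dlog(s-c))$.

The trace preserves regular forms and forms with at most simple poles, and $b/s^n$ is regular above $\infty$. So $\Theta(ds)$ and $\Theta(\omega)$, for $\omega\in\Omega^1_k$, are regular on $\A^1$. Moreover $s^{-n-1}\Theta(ds)$ and $s^{-n}\Theta(\omega)$ have at most simple poles at $\infty$. By (\ref{eq:value}), the restriction of $\sigma$ to every affine line is thus a differential function whose coefficients are polynomials of degree $\le n$.

\step{Interpolation}
We show by induction on $d$ that a function on $k^d$ with this property has the form
\begin{equation}\label{eq:multi}
\sigma(P)=\sum_Ih_I\Bigl(\bigotimes_{i\in I}d_iP\Bigr)(P)
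\end{equation}
with linear maps $h_I:(\Omega^1_k)^{\otimes I}\to k[x_1,\ldots,x_d]$. For $x\in k^{d-1}$ and $y\in k$ write
\[
\sigma(x,y)=\sum_{j=0}^ny^j\bigl(\alpha_j(x)+\beta_j(x,dy)\bigr),
\]
with $\beta_j(x,-)$ linear. Fix $c\in k$, and interpolate at $y=c,c+1,\ldots,c+n$. This expresses $\alpha_j+\beta_j(-,dc)$ as a $k$-linear combination of the functions $\sigma(-,c+i)$. By induction, $\alpha_j$ and all the $\beta_j(-,\omega)$ have the form (\ref{eq:multi}) on $k^{d-1}$. Their coefficients are unique by Lemma \ref{lem:dense} (i), so those of $\beta_j(-,\omega)$ are linear in $\omega$. This proves (\ref{eq:multi}).

\step{Alternation}
Fix $i\neq j$, and restrict (\ref{eq:multi}) to a line $x_i=s$, $x_j=s+u$, where $u\in\Q$ and the other coordinates are constant. The restriction is differential. By Lemma \ref{lem:dense} (ii), for every $\omega\in\Omega^1_k$ the sum
\[
\sum_{I\ni i,j}h_I(\cdots\otimes\omega\otimes\cdots\otimes\omega\otimes\cdots)(P)
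\]
vanishes on this line. Here $\omega$ stands in the places $i$ and $j$, and $d_lP$ in the other places. As $u$ varies, these lines are dense in the $(x_i,x_j)$-plane, so the sum vanishes for all $P\in k^d$.

Now fix $x_i$ and $x_j$, and apply Lemma \ref{lem:dense} (i) to the other variables. It shows that each summand vanishes identically. Hence every $h_I$ is alternating, and $\sigma$ has the form (\ref{eq:alt}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} S.~Bloch, \textit{$K_2$ of Artinian $\Q$-algebras, with application to algebraic cycles}, Comm.\ Algebra \textbf{3} (1975).

\bibitem{BE} S.~Bloch and H.~Esnault, \textit{An additive version of higher Chow groups}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{36} (2003).

\bibitem{Bu} A.~Buium, \textit{Differential algebraic groups of finite dimension}, Lecture Notes in Math.\ 1506, Springer, 1992.

\bibitem{SGA4} P.~Deligne, \textit{Cohomologie \`a supports propres}, SGA 4, Exp.\ XVII, Lecture Notes in Math.\ 305, Springer, 1973.

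\bibitem{DG} M.~Demazure and P.~Gabriel, \textit{Groupes alg\'ebriques, Tome I}, Masson, 1970.

\bibitem{Ful} W.~Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Hir} T.~Hiranouchi, \textit{An additive variant of Somekawa's $K$-groups and K\"ahler differentials}, J.\ K-Theory \textbf{13} (2014); arXiv:1208.6455.

\bibitem{HS} T.~Hiranouchi and R.~Sugiyama, \textit{Tensor products of additive groups as reciprocity sheaves}, arXiv:2611.26947.

\bibitem{IR} F.~Ivorra and K.~R\"ulling, \textit{K-groups of reciprocity functors}, J.\ Algebraic Geom.\ \textbf{26} (2017); arXiv:1209.1217.

\bibitem{KY} B.~Kahn and T.~Yamazaki, \textit{Voevodsky's motives and Weil reciprocity}, Duke Math.\ J.\ \textbf{162} (2013).

\bibitem{KM} J.~Koizumi and H.~Miyazaki, \textit{A motivic construction of the de Rham--Witt complex}, arXiv:2301.05846.

\bibitem{Kunz} E.~Kunz, \textit{K\"ahler differentials}, Vieweg, 1986.

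\bibitem{Man} Yu.~I.~Manin, \textit{Rational points of algebraic curves over function fields}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{27} (1963).

\bibitem{Mum} D.~Mumford, \textit{Rational equivalence of $0$-cycles on surfaces}, J.\ Math.\ Kyoto Univ.\ \textbf{9} (1969).

\bibitem{RS} K.~R\"ulling and S.~Saito, \textit{Reciprocity sheaves and their ramification filtrations}, J.\ Inst.\ Math.\ Jussieu \textbf{22} (2023).

\bibitem{RSY} K.~R\"ulling, R.~Sugiyama and T.~Yamazaki, \textit{Tensor structures in the theory of modulus presheaves with transfers}, Math.\ Z.\ \textbf{300} (2022); arXiv:1911.05291.

\bibitem{RY} K.~R\"ulling and T.~Yamazaki, \textit{$K$-groups of reciprocity functors for $\Ga$ and abelian varieties}, J.\ K-Theory \textbf{14} (2014); we refer to the version arXiv:1312.4205.

\bibitem{Serre} J.-P.~Serre, \textit{Algebraic groups and class fields}, Graduate Texts in Math.\ 117, Springer, 1988.

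\bibitem{Som} M.~Somekawa, \textit{On Milnor $K$-groups attached to semi-abelian varieties}, $K$-Theory \textbf{4} (1990).

\bibitem{Tate} J.~Tate, \textit{Residues of differentials on curves}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{1} (1968).

\end{thebibliography}

\end{document}
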